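# Testing for Dynamical Stationarity with Exact Significance and the Longest Possible Memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calibrate a context-tree test for the stationarity of a symbol stream so that its significance level holds, at every record length $N$, for every Markov source of order $D$, and we find how large $D$ can be. The threshold is $2\ln N/H_2$, where $H_2$ is the Rényi entropy rate of order two. Below it, the exact test has the same limiting power against weak changes as a test that is told the null distribution, even when the null has far more parameters than there are data. Above it, no valid test has nontrivial power against such changes. For changes of fixed size, tests that condition on word counts have a second sharp threshold, at the length of the longest word common to the two parts. A data-driven depth extends the test, with an explicit bound on its size, to sources of infinite memory.

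## I. Background

Most methods of nonlinear time series analysis suppose that the rule generating the data has no explicit dependence on time. Kennel and Mees [1] proposed to check this by fitting a context tree to a symbol stream and comparing, node by node, the symbols emitted in two parts of the record. Their null distribution assumes that symbols encoded by a good compressor are nearly independent, which they supported by simulation. Some restriction on the null is unavoidable, since no consistent procedure decides whether two arbitrary ergodic processes are equal [2].

Two rigorous approaches restrict it to Markov chains of order $D$. Ryabko and Astola [3] compare code lengths with an empirical entropy. Their test has a guaranteed level and is consistent for fixed $D$, but it loses the redundancy of the code, and with it all power against changes of size $N^{-1/2}$. The other approach conditions on transition counts [4] and draws surrogate records having those counts [5]. It gives exact tests of order, fit and homogeneity [6]. We know of no power theory for these tests when $D$ grows with $N$. For dynamical data this is the important case, because the guarantee is only as general as the memory it allows.

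We supply that theory, with matching converses. The main result, Theorem 2, is an all-or-nothing law: exactness costs no asymptotic power as long as the expected number of repeated words of length $D$ diverges, and it costs all power once that number vanishes. Theorem 3 locates the corresponding threshold for changes of fixed size.

Several ingredients are borrowed. Exchanging segments between repeated words is a move of Ukkonen and Pevzner [7], and it also produces partner periodic orbits in chaotic systems [8]. The length $2\ln N/H_2$ is the known threshold for reconstructing a sequence uniquely from its subwords [9]. The constant in Theorem 3 is that of Arratia and Waterman [10]. Our power argument adapts Hoeffding's approach to permutation tests and the Hewitt–Savage zero–one law [11]. What must be shown is that very few repeats already make the word counts uninformative about the large-scale ordering of the record.

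## II. The method

The record is $s=s_1\ldots s_N$, over an alphabet $A$ of $m\ge2$ symbols. A *source* is any law for such streams, specified by its predictions $P(a|h)$ after each finite history $h$. We measure its memory by
$$
v_k=\sup\left|\ln P(a|h)-\ln P(a|h')\right|,\qquad \beta_D=\sum_{k\ge D}v_k .
$$
The supremum is over symbols $a$ and histories $h,h'$ ending in the same $k$ symbols, and two zero probabilities count as equal. The *null of order $D$* is $\beta_D=0$: a time-independent Markov chain of order at most $D$, with any initial distribution. It contains all context-tree sources of depth at most $D$ and assumes no mixing.

One might fit such a chain and simulate from it. At the depths we want, however, most contexts occur once or never, and the fit carries no guarantee. We condition instead.

Let $W_t=s_{t-D+1}\ldots s_t$ be the context at time $t$. The record is a walk $W_D,\ldots,W_N$ on the graph whose vertices are $D$-words and whose edges are $(D+1)$-words. Its *class* $C_D(s)$ consists of the walks with the same start that use each edge equally often. Classes become finer as $D$ increases. For a statistic $T$, put
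$$
p(s)=\frac{\#\{s'\in C_D(s):T(s')\ge T(s)\}}{|C_D(s)|}.\tag{1}
$$
Uniform members of a class can be drawn in expected polynomial time [5], so (1) can be evaluated with surrogates in the usual way.

Our main choice of $T$ is as follows. Fix a complete context tree of depth $r\le D$ and numbers $0<u_0\le u_1<1$. Let $L(s)$ be the largest likelihood of $s$, given its first $r$ symbols, among models that use one set of transition probabilities on the tree up to a cut $\tau\in[\lfloor u_0N\rfloor,\lfloor u_1N\rfloor]$ and another set afterwards. Let $L_0(s)$ be the largest likelihood with a single set. Then
$$
T=2\ln(L/L_0)\tag{2}
$$
measures the code length saved by describing the two parts separately. Note that $L_0$ is constant on classes.

Let $R_D(s)$ be the number of times $t$ at which the context $W_t$ also occurs at another time. It too is constant on classes. The case $\beta_D=0$ of the following bound is classical.

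**Theorem 1.** *For every source, every statistic and every $N$,*
$$
\Pr(p\le\alpha\mid C_D)\le\alpha\,e^{R_D\beta_D}.
$$

*Proof.* Take $s'\in C_D(s)$ and match its edges bijectively with equal edges of $s$. Cut $s'$ into maximal pieces whose edges are also consecutive in $s$. Apart from an initial piece that starts both records, a piece can begin only at a repeated context, so there are at most $R_D$ other pieces. The $d$-th symbol of a piece has the same $D+d-1$ predecessors in both records. Multiplying predictions gives
$$
e^{-R_D\beta_D}P(s)\le P(s')\le e^{R_D\beta_D}P(s).\tag{3}
$$
Each member of the class therefore has conditional probability at most $e^{R_D\beta_D}/|C_D|$. At most $\alpha|C_D|$ members have $p\le\alpha$. ∎

The depth can be chosen from the data. Put $J=\lceil\ln N\rceil$, and let $\hat D$ be the least $D\ge r$ with $R_D\le J$. Whether $\hat D=D$ is determined by $C_D$, so the sets $C_{\hat D(s)}(s)$ partition the records, and Theorem 1 applies to each of them.

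At most $m^D$ times carry an unrepeated context, so $m^{\hat D}\ge N-\hat D+1-J$. For $N\ge16$ this forces $\hat D\ge D_0=\lceil\log_m(N/2)\rceil$. At depth $\hat D$, every source thus satisfies
$$
\Pr(p\le\alpha)\le\alpha\,e^{J\beta_{D_0}}.\tag{4}
$$

We shall need one explicit move within a class. Call a quadruple $x=(i,j,k,l)$ with $D\le i<j<k<l\le N$ *admissible* if $W_i=W_k$ and $W_j=W_l$. The *swap* $\sigma_x$ exchanges the segments $(i,j]$ and $(k,l]$. These have the same end vertices, so $\sigma_xs\in C_D(s)$. The quadruple
$$
x^*=(i,\;i+l-k,\;i+l-j,\;l)
$$
is admissible for $\sigma_xs$, and its swap restores $s$. The map $x\mapsto x^*$ is a linear involution, so it preserves volume. A swap creates four junctions, so it changes $\ln P(s)$ by at most $4\beta_D$.

## III. Stationarity test

To study power, call a source *regular* if it is stationary, all its predictions are at least some $\eta>0$, and $v_k$ decays exponentially. Below, $K$ denotes constants independent of $N$ and $D$, and $\ell=\lceil\ln^2N\rceil$.

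A regular source is a Hölder Gibbs measure and is exponentially $\psi$-mixing [12]. That is, for some $\rho<1$,
$$
|P(E\cap E')-P(E)P(E')|\le K\rho^gP(E)P(E')\tag{5}
$$
whenever $E$ depends on symbols up to a time $t$ and $E'$ on symbols after $t+g$, with $g\ge0$. Define
$$
q_D=\sum_{w\in A^D}P(w)^2,\qquad \lambda=N^2q_D .
$$
Then $q_D/m\le q_{D+1}\le(1-\eta)q_D$. Since $P(ww')/(P(w)P(w'))$ lies between $e^{-\beta_0}$ and $e^{\beta_0}$, Fekete's lemma shows that $q_D$ is within constant factors of $e^{-DH_2}$, where $H_2=-\lim D^{-1}\ln q_D$. Consequently
$$
\lambda\to\infty\iff D-\frac{2\ln N}{H_2}\to-\infty,\qquad
\lambda\to0\iff D-\frac{2\ln N}{H_2}\to+\infty .
$$

Let $n_t$ be the vector of counts of $(r+1)$-words in $s_1\ldots s_t$. Define $B_N(t/N)=N^{-1/2}(n_t-tn_N/N)$, with linear interpolation. By the invariance principle for mixing sequences [13], $B_N$ converges in law to a vector Brownian bridge $B$, with some covariance matrix $\Sigma$.

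Call $T$ *smooth* if $T=\Phi(B_N)+o_P(1)$, where $\Phi$ is continuous and $\Phi(B)$ has a continuous distribution function $F$. Then $1-F(T)$ is the asymptotic $p$-value available to an oracle who knows $P$.

The statistic (2) is smooth. Taylor expansion reduces it to a sum of Pearson statistics over the leaves $z$, with
$$
\Phi(B)=\max_{u_0\le u\le u_1}\sum_{z,a}\frac{\big(B_{za}(u)-P(a|z)\sum_bB_{zb}(u)\big)^2}{u(1-u)P(za)} .
$$
Here $B_{za}$ adds the coordinates of the words ending in $za$. This is the square of a Gaussian seminorm, whose law is continuous unless it vanishes almost surely [14]. To exclude that, take the leaf $z$ matching $aaa\ldots$. The summand $1\{\text{leaf}=z\}(1\{s_t=a\}-P(a|z))$ is nonzero on that fixed point. It is therefore not a coboundary, and its asymptotic variance is positive [12].

A *weak change* is any sequence of laws on $A^N$ contiguous to $P$, meaning that events of vanishing $P$-probability have vanishing probability under it too. Abrupt or gradual changes of size $N^{-1/2}$ in the transition probabilities are examples.

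**Theorem 2.** *Let $P$ be regular, let $T$ be smooth, and let $D=D_N\ge r$.*

*(a) If $\lambda\to\infty$ and $\lambda\beta_D\to0$, then*
$$
p-(1-F(T))\to0
$$
*in probability, under $P$ and under every weak change. At the depth $\hat D$ this conclusion holds for every regular $P$.*

*(b) If $\lambda\to0$, every test of level $\alpha$ for the null of order $D$ has power at most $\alpha+o(1)$ against every weak change.*

The condition $\lambda\beta_D\to0$ is automatic when $P$ has order at most $D$. The proof uses three lemmas.

**Lemma 1.** *For some $\vartheta<1$, the largest probability $P_*$ of a $D$-word satisfies $P_*\le\vartheta^D\sqrt{q_D}$. Moreover, $\mathbb ER_D\le K(\lambda+\sqrt\lambda)$.*

*Proof.* Changing one symbol of a word multiplies its probability by at least $\eta'=\eta e^{-\beta_0}$. Alter the most probable word on each of the $2^D$ subsets of its positions. This gives $q_D\ge P_*^2(1+\eta'^2)^D$, which is the first claim.

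Two nonoverlapping contexts agree with probability at most $Kq_D$, by (5). If two contexts overlap and agree, the later one is determined by the symbols preceding it, so this has probability at most $KP_*$. Hence $\mathbb ER_D\le K(\lambda+NDP_*)\le K(\lambda+D\vartheta^D\sqrt\lambda)$. ∎

**Lemma 2.** *Suppose $\lambda\to\infty$ and $\lambda\le N$. Let $I,I'$ be disjoint closed intervals in $(0,1)$, and let $M$ count the pairs $i\in NI$, $k\in NI'$ with $W_i=W_k$. Then $M/\lambda\to|I||I'|$ in probability.*

*Proof.* The hypotheses give $\log_mN\le D\le K\ln N$. By (5), $\mathbb EM=(|I||I'|+o(1))\lambda$. In $\mathbb EM^2$ we sum the probability of
$$
W_i=W_k,\qquad W_{i'}=W_{k'}
$$
over three kinds of terms.

If both $|i-i'|$ and $|k-k'|$ exceed $\ell$, the probability is $(1+o(1))q_D^2$ by (5). These terms contribute at most $(1+o(1))(\mathbb EM)^2$.

If only $|k-k'|$ exceeds $\ell$, the probability is at most
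$$
K\sum_{w,w'}P(W_i=w,W_{i'}=w')P(w)P(w')\le KP_*q_D ,
$$
and the opposite case is symmetric. There are $O(N^3\ell)$ such terms. By Lemma 1 they contribute $O(\ell\vartheta^D\lambda^{3/2})=o(\lambda^2)$.

Otherwise let $d=\max(|i-i'|,|k-k'|)\le\ell$, and say $i'=i+d$; the other cases are symmetric. At the cost of a factor $K$, treat the symbols near $i$ as independent of those near $k$, and fix the latter. The first match has probability $P(W_k)$. The second prescribes $\min(d,D)$ symbols after time $i$, each of conditional probability at most $1-\eta$. The term is thus at most $Kq_D(1-\eta)^{\min(d,D)}$. For given $(i,k)$ there are $O(d+1)$ choices of $(i',k')$, so these terms contribute $O(\lambda(1+\ell^2(1-\eta)^D))=O(\lambda)$.

Hence $\operatorname{Var}M=o(\lambda^2)$. ∎

**Lemma 3.** *Suppose $\lambda\to\infty$. Let $U_N$ be functions of the class $C_D$, with $|U_N|\le1$, and suppose $(U_N,B_N)\to(U,B)$ in law along a subsequence. Then $\mathbb E[U|B]=\mathbb EU$.*

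*Proof.* If $\lambda>N$, raise the depth until $\lambda$ first falls to $N$ or below. It still exceeds $N/m$, and $U_N$ is still a class function. So we may assume that Lemma 2 applies. In particular $D\ge\log_mN$ and $\beta_D\to0$.

For $0\le y_1\le y_2\le y_3\le y_4\le1$, let $S_y$ act on paths by exchanging their increments over $(y_1,y_2]$ and $(y_3,y_4]$. It is a bounded linear map, and $S_yf$ is jointly continuous in $y$ and $f$. Since $r\le D$, a swap carries the $(r+1)$-words along with their segments. Thus
$$
B_N(\sigma_xs)=S_{x/N}B_N(s).
$$

Fix $y$ with strict inequalities, and take a small closed cube $V$ centered at $y$ on which they remain strict. Let $\mathcal A(s)$ and $\mathcal A^*(s)$ be the sets of admissible quadruples in $NV$ and in its image $NV^*$. Put $\Lambda=\lambda^2\operatorname{vol}V$.

The number of admissible quadruples in a cube is a product of two counts of the kind in Lemma 2. Filling $V^*$ from inside with disjoint cubes shows that $|\mathcal A|/\Lambda$ and $|\mathcal A^*|/\Lambda$ are both at least $1-o_P(1)$. Both have mean $1+o(1)$ by (5). Being nonnegative, both converge to $1$ in $L^1$.

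The map $(s,x)\mapsto(\sigma_xs,x^*)$ is a bijection between the two families of admissible pairs, and it preserves $U_N$. For any bounded Lipschitz function $\Psi$ of paths, therefore,
$$
\sum_sP(s)U_N(s)\sum_{x\in\mathcal A(s)}\Psi(S_{x/N}B_N(s))
=\sum_sU_N(s)\Psi(B_N(s))\sum_{x\in\mathcal A^*(s)}P(\sigma_xs).
$$
On the right, $P(\sigma_xs)=(1+o(1))P(s)$ uniformly. Divide by $\Lambda$ and let $N\to\infty$ to obtain
$$
\big|\mathbb E[U\Psi(S_yB)]-\mathbb E[U\Psi(B)]\big|\le\mathbb E\sup_{y'\in V}|\Psi(S_{y'}B)-\Psi(S_yB)| .
$$
Shrinking $V$ gives
$$
\mathbb E[U\Psi(S_yB)]=\mathbb E[U\Psi(B)].\tag{6}
$$
By continuity this extends to non-strict inequalities among the $y_i$. By composition it extends to the map $S_\pi$ that rearranges $n$ equal cells of $[0,1]$ by any permutation $\pi$.

Now let $\Psi$ depend on finitely many values of the path, and let $\bar\Psi_n$ be the average of $\Psi(S_\pi B)$ over $\pi$. Take independent uniform permutations $\pi,\pi'$. Given these, $S_\pi B$ and $S_{\pi'}B$ are jointly Gaussian, and each has the law of $B$. Their covariance at times $u,u'$ is
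$$
(|E_u\cap E'_{u'}|-uu')\Sigma,
$$
where $E_u$ is the set that $\pi$ moves into $[0,u]$, and $E'_{u'}$ is defined likewise. This tends to zero in probability as $n\to\infty$, by the law of large numbers for sampling without replacement. Hence $\mathbb E\bar\Psi_n^2\to(\mathbb E\Psi(B))^2$, so $\bar\Psi_n\to\mathbb E\Psi(B)$ in $L^2$. By (6),
$$
\mathbb E[U\Psi(B)]=\mathbb E[U\bar\Psi_n]\to\mathbb EU\,\mathbb E\Psi(B).
$$
Such functions $\Psi$ generate the $\sigma$-field of $B$. ∎

*Proof of Theorem 2.* (a) Fix a real number $\xi$, and let $U_N$ be the sign of $P(T\le\xi|C_D)-F(\xi)$. Then
$$
\mathbb E\big|P(T\le\xi|C_D)-F(\xi)\big|=\mathbb E\big[U_N(1\{T\le\xi\}-F(\xi))\big].
$$
The pairs $(U_N,B_N)$ are tight, and by Lemma 3 every subsequential limit of the right side is zero. Since $F$ is continuous, the conditional distribution function of $T$ converges to $F$ uniformly, in probability.

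By (3), the conditional law of the record is within total variation $e^{R_D\beta_D}-1$ of the uniform law on its class. Lemma 1 gives $R_D\beta_D\to0$ in probability. This proves the claim under $P$, and contiguity transfers it to every weak change.

For $\hat D$, let $D$ be the largest depth with $\lambda\ge\sqrt J$. Then $\lambda\le m\sqrt J$, so Lemma 1 gives $R_D\le J$, and hence $\hat D\le D$, with probability tending to one. If $U_N$ is a function of $C_{\hat D}$, then $U_N1\{\hat D\le D\}$ is a function of $C_D$, so Lemma 3 still applies. Finally, $R_{\hat D}\beta_{\hat D}\le J\beta_{D_0}\to0$.

(b) By Lemma 1 and contiguity, no context repeats, with probability tending to one. Such a record is produced with certainty by a member of the null: start with $s_1\ldots s_D$ and follow each $W_t$ by $s_{t+1}$. Any test of level $\alpha$ therefore rejects that record with probability at most $\alpha$. ∎

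Excluding deterministic chains from the null does not evade (b), because the rejection probability is continuous in the transition probabilities.

We turn to changes of fixed size. Let $P\ne Q$ be stationary sources on the tree used in (2), with positive transition probabilities. Under the alternative $\mu$, the record follows $P$ until $\tau=\lfloor uN\rfloor$, where $u\in[u_0,u_1]$, and follows the transitions of $Q$ thereafter.

For a stationary Markov source $\nu$ of order $r$, write $H$ for its entropy rate and $d_P,d_Q$ for its relative entropy rates with respect to $P,Q$. These are continuous on the compact set of stationary $(r+1)$-word frequencies. Put
$$
\gamma=\max_\nu\min\left\{\frac1{d_P},\ \frac1{d_Q},\ \frac2{H+d_P+d_Q}\right\}.
$$
The longest word common to the two parts has length about $\gamma\ln N$ [10], although the proof below does not use that result.

Call a test *conditional* if its average rejection probability on every class is at most $\alpha$. This covers every count-preserving surrogate test. It is equivalent to validity for all laws that are constant on classes, the partially exchangeable laws of [15].

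**Theorem 3.** *Let $D_N\ge r$.*

*(a) If $\limsup D_N/\ln N<\gamma$, the $p$-value (1) of the statistic (2) satisfies $N^bp\to0$ in $\mu$-probability, for every $b$.*

*(b) If $\liminf D_N/\ln N>\gamma$, every conditional test at depth $D_N$ has power at most $\alpha+o(1)$ against $\mu$.*

*Proof.* For $D=\lfloor c\ln N\rfloor$ define
$$
\kappa=\sum_{w\in A^D}\min\{1,NP(w)\}\,\min\{1,NQ(w)\}.
$$
Group the words by their $(r+1)$-word frequencies, which take polynomially many values in $D$. By Whittle's formula [4], frequencies near $\nu$ are shared by $N^{cH+o(1)}$ words. Each has $P(w)=N^{-c(H+d_P)+o(1)}$, and similarly for $Q$. Thus $\kappa=N^{e(c)+o(1)}$, where
$$
e(c)=\max_\nu\min\{cH,\ 1-cd_P,\ 1-cd_Q,\ 2-c(H+d_P+d_Q)\}.
$$
By compactness, $e(c)<0$ for $c>\gamma$. For $0<c<\gamma$ we have $e(c)>0$, since a small perturbation of $\nu$ makes $H$ positive.

(a) Choose $c$ between $\limsup D_N/\ln N$ and $\gamma$, and then $\delta>0$ with $\kappa\ge N^{2\delta}$ for large $N$. Contexts below have length $D=\lfloor c\ln N\rfloor$, so their swaps also preserve the coarser classes at depth $D_N$.

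Fix an integer $n$. In each part of the record choose $2n$ zones. Their lengths, and their distances from one another and from $0,\tau,N$, are all of order $N$. Pair the zones of the two parts in order. Let $f_t$ be the log ratio of the $P$ and $Q$ predictions of $s_t$, for $t>r$. Let $G$ be the set of records with two properties:

1. Every sum of $\ell$ consecutive $f_t$ within the first part is positive, and every such sum within the second part is negative.
2. Every pair of zones contains at least $N^\delta$ matches $W_i=W_k$.

The mean of $f_t$ is positive under $P$ and negative under $Q$. Exponential tail bounds for finite Markov chains show that property 1 fails with probability at most $KNe^{-\ell/K}\to0$.

For property 2, sample every $\ell$-th context in two paired zones. By geometric mixing, the samples are within total variation $o(1)$ of independent draws from $P$ and $Q$, of order $N/\ell$ from each. For independent draws, let $Y$ count the distinct words that appear in both samples. The inequality $1-(1-\xi)^j\ge\frac12\min(1,j\xi)$ gives $\mathbb EY\ge\kappa/(K\ell^2)$. The appearances of different words are negatively correlated, so $\operatorname{Var}Y\le\mathbb EY$. Chebyshev's inequality now gives $\mu(G)\to1$.

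Given $s\in G$, choose one match $(i_j,k_j)$ in each pair of zones. Exchange $(i_{2j-1},i_{2j}]$ with $(k_{2j-1},k_{2j}]$ for $j=1,\ldots,n$. There are at least $N^{2n\delta}$ choices, and each gives a record $s'$ in the same class.

The record $s'$ consists of $4n+2$ long pieces, on which the window sums of $f_t$ are alternately positive and negative. Scan it from the left. The first window whose sum is not positive locates the first boundary to within $\ell$ positions. Skip $\ell$ steps, seek the first window whose sum is not negative, and continue. Thus $s'$ allows at most $\ell^{4n+1}$ lists of boundaries, and each list determines $s$ and the chosen matches. Double counting gives, for every class $C$,
$$
|G\cap C|\,N^{2n\delta}\le\ell^{4n+1}|C|.\tag{7}
$$

Next, $L(s)\ge\mu(s)$. Also $\sum_sL(s)\le N^{K_0}$, with $K_0$ depending only on $m$ and $r$. Indeed, the initial symbols, the best cut and the two count tables take polynomially many values, and once they are fixed $L$ agrees with a single probability law.

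Within a class, $T$ and $L$ order the records in the same way. So $p(s)\le\sum_{s'\in C}L(s')/(L(s)|C|)$ for $s\in C$, and (7) yields
$$
\mathbb E_\mu[p\,1_G]\le\sum_C\frac{|G\cap C|}{|C|}\sum_{s'\in C}L(s')\le\ell^{4n+1}N^{K_0-2n\delta}.
$$
Since $n$ is arbitrary, (a) follows.

(b) Choose $c$ between $\gamma$ and $\liminf D_N/\ln N$, and work at depth $D=\lfloor c\ln N\rfloor$. Then $\kappa\le N^{-\delta}$ for some $\delta>0$.

We first treat the contexts that straddle the cut. For $0\le y\le1$, the word $w=W_{\tau+\lfloor yD\rfloor}$ is a stretch from $P$ followed by a stretch from $Q$. By the law of large numbers, with probability tending to one and uniformly in $y$,
$$
P(w)=N^{-\phi_P(y)+o(1)},\qquad Q(w)=N^{-\phi_Q(y)+o(1)},
$$
for deterministic affine functions $\phi_P,\phi_Q$.

At each $y$, one of these functions exceeds $1$. Otherwise a single word would contribute $N^{-o(1)}$ to $\kappa$. Also $\phi_Q(0)>1$. Otherwise the $P$-typical words would together contribute at least $N^{-o(1)}$, since $\min\{1,NP(w)\}\ge P(w)$. Likewise $\phi_P(1)>1$.

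The relatively open intervals $\{\phi_Q>1\}$ and $\{\phi_P>1\}$ cover $[0,1]$, so they meet. Hence there are $y_0\in(0,1)$ and $\epsilon>0$ such that $\phi_Q>1+2\epsilon$ on $[0,y_0]$ and $\phi_P>1+2\epsilon$ on $[y_0,1]$. Put $t_0=\tau+\lfloor y_0D\rfloor$.

We claim that, with probability tending to one, $W_t\ne W_{t'}$ whenever $t\le t_0<t'$. There are $O(D^2)$ such pairs with $t'-t\le2D$. Each agrees with probability at most $(1-\eta)^D$, where $\eta$ is a lower bound on the transition probabilities. For the other pairs we use that, under $\mu$, events on successive disjoint stretches have joint probability at most $K$ times the product of their probabilities.

- If $t\le\tau$ and $t'\ge\tau+D$, a union bound over words gives total probability at most $K\kappa$.
- If $t>\tau$, then $W_{t'}$ lies wholly in the second part. On the event above, $Q(W_t)\le N^{-1-\epsilon}$. These pairs contribute at most $KDN^{-\epsilon}$.
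- If $t'<\tau+D$, then $W_t$ lies wholly in the first part, and $P(W_{t'})\le N^{-1-\epsilon}$. The same bound holds.

This proves the claim.

On this event, the edge leaving $W_{t_0}$ at time $t_0$ is the only edge between two disjoint sets of vertices. Every walk in the class must use all the edges of the first set, cross this bridge at time $t_0$, and then use the rest. So all members have the same edge counts before $t_0$, the same counts after $t_0$, and the same word $W_{t_0}$.

For large $N$, that word contains the symbols at times $\tau-r+1,\ldots,t_0$. These data determine $\mu(s)$. Hence $\mu$ is constant on the class, and on every finer class at depth $D_N$ inside it. A conditional test has power at most $\alpha$ on each of those classes, and their total probability tends to one. ∎

Part (a) used only that $\sum_sL(s)$ and $\max_s\mu(s)/L(s)$ are polynomially bounded. It therefore also holds when $T$ is minus the total length of the context-tree weighting codes [16] of the two parts, minimized over the cut. The tree then need not be known.

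## IV. Applications

First let $P$ be a positive source on the tree used in (2), with a known cut at $uN$. Suppose its transition probabilities change there by $\Delta(a|z)/\sqrt N$. By classical likelihood theory [17], $T$ is asymptotically noncentral $\chi^2$, with $m-1$ degrees of freedom per leaf and noncentrality
$$
u(1-u)\sum_zP(z)\sum_a\frac{\Delta(a|z)^2}{P(a|z)}.
$$
Theorem 2 shows that the exact test attains this power while holding its level against every chain of order $D$, provided only that $\lambda\to\infty$. That null has $m^D\ge N^2/\lambda$ contexts. For a fair coin, $D$ may be $2\log_2N-\omega_N$ for any $\omega_N\to\infty$, whereas at $2\log_2N+\omega_N$ every valid test is powerless.

By comparison, the statistic of [3] is at most minus the redundancy of the code, because the empirical entropy term is at most $-\log P(s)$. For any code whose redundancy diverges in probability, its power against these changes tends to zero, even at fixed order.

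Next consider sources of infinite memory. Hidden Markov chains with positive transition and emission probabilities are regular. So are the natural symbol sequences of smooth expanding circle maps, under their absolutely continuous invariant measures [12]. For all of these, (4) bounds the size at depth $\hat D$ by $\alpha(1+O(N^{-\delta}))$ for some $\delta>0$, and Theorem 2 gives the oracle power. No Markov order, mixing rate or long-run variance has to be supplied.

For a change of fixed size, let a coin's bias switch from $\epsilon$ to $1-\epsilon$. Then $H+d_P+d_Q=-\ln(\epsilon(1-\epsilon))-H$, the fair coin is the maximizing $\nu$, and
$$
\gamma=\frac{2}{-\ln\big(2\epsilon(1-\epsilon)\big)}.
$$
A larger change therefore lowers the memory against which it can be certified. Once the two parts share no context, their counts are those of a single system that has moved to another region of its state space. In particular, the deep choice $\hat D$ is suited to weak changes and may miss gross ones, for which a moderate depth should be used.

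These results concern a single record, with known or unknown cut. The level bounds hold at every $N$, but the power statements are asymptotic and assume positive transition probabilities. Theorem 2(b) uses the freedom to choose the initial context, so it does not address the narrower null of chains started in equilibrium. Whether Theorem 3(b) extends from conditional tests to all valid tests remains open.
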